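\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mass}{\mathbf M}
\newcommand{\ener}{\mathcal E}
\newcommand{\hdm}{\mathcal H}
\newcommand{\diff}{\mathrm{diff}}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[Concave costs and first order functionals]{Concave costs and first order integral functionals: the inverse problem and a universal approximation of $H$-masses}
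\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The infimum of $\int_{\R^N}f(u,\nabla u)$ among functions of mass $m$ is a concave function of $m$. Monteil and Pegon proved this and asked which concave functions arise when $N\ge2$. We answer the question for isotropic Lagrangians, on bounded ranges of masses: a cost arises if and only if it is uniformly concave wherever its slope stays away from its slope at the origin. We then show that the obstruction disappears if the Lagrangian varies slowly with the scale. One explicit formula gives, for every continuous concave cost $H$ and all $0\le k<d$, functionals that $\Gamma$-converge to the $H$-mass of normal $k$-currents in $\R^d$, with an arbitrary prescribed boundary. For $k=1$ this is a phase-field approximation of branched transport for all such costs, in all dimensions, between arbitrary compactly supported measures. As a by-product, the $H$-mass with a diffuse part is lower semicontinuous in every codimension.
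\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
\noindent\begin{tabular}{@{}p{.15\textwidth}p{.8\textwidth}@{}}
$\omega_N$ & volume of the unit ball of $\R^N$;\\
$\|v\|$ & mass norm of a $k$-vector $v$ (the Euclidean norm if $k\le1$ or $k=d-1$);\\
$|\nabla v|$ & $(\sum_j\|\partial_jv\|^2)^{1/2}$ for a field of $k$-vectors, so that $|\nabla\|v\||\le|\nabla v|$;\\
$\mass(T)$, $\|T\|$ & mass and mass measure of a current; currents have compact support, and a field $v$ is identified with the current $v\mathcal L^d$;\\
$T_n\to T$ & weak convergence of currents with uniformly bounded supports, masses and boundary masses; it implies convergence in flat norm;\\
$\rho_r$ & $r^{-d}\rho(\cdot/r)$, for a fixed probability density $\rho\in C_c^\infty(B_1)$ on $\R^d$.
\end{tabular}

\section{Introduction}

\subsection{Setting}
By a \emph{cost} we mean a continuous concave function $H:\R_+\to\R_+$ with $H(0)=0$. Costs are non-decreasing and subadditive. Let $0\le k<d$. A flat $k$-chain of finite mass in $\R^d$, for instance a normal current, can be written as $T=\theta\tau\hdm^k\mres\Sigma+T^\diff$. Here $\Sigma$ is countably $k$-rectifiable with orientation $\tau$, the multiplicity $\theta$ is positive, and $\|T^\diff\|$ charges no set of finite $\hdm^k$-measure \cite[Corollary~6.1]{Whi99b}. The \emph{$H$-mass} of $T$ is
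\begin{equation}\label{Hmass}
\mass^H(T)\coloneqq\int_\Sigma H(\theta)\dd\hdm^k+H'(0^+)\,\mass(T^\diff).
\end{equation}
For $k=0$ this is an energy of droplets. Minimizing it with prescribed boundary is the branched transport problem when $k=1$ \cite{BCM09,BW18}, and a Plateau problem when $k\ge2$.

To approximate $\mass^H$, one spreads each sheet of $T$ over a thin tube. With $N\coloneqq d-k$, this leads to the functionals
\begin{equation}\label{energy}
\ener_\eps(v)=\int_{\R^d}f_\eps\bigl(\eps^N\|v\|,\eps^{N+1}|\nabla v|\bigr)\,\eps^{-N}\dd x,\qquad v\in W^{1,1}(\R^d,\textstyle\bigwedge_k\R^d),
\end{equation}
which we extend by $+\infty$ to all other normal currents. If $f_\eps=f$ is fixed, the best cross-section of a tube of multiplicity $m$ has energy
\begin{equation}\label{Hf}
H_f(m)\coloneqq\inf\Bigl\{\int_{\R^N}f(u,\nabla u)\;:\;u\in W^{1,1}_{\mathrm{loc}}(\R^N,\R_+),\ \int_{\R^N}u=m\Bigr\}.
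\end{equation}

Monteil and Pegon \cite[Theorems~1.1 and~1.2]{MP24} proved that $H_f$ is a cost whenever it is finite and $f(0,0)=0$. For $k=0$ and under the assumptions recalled below, they showed that $\ener_\eps$ $\Gamma$-converges to $\mass^{H_f}$. Every cost is of the form $H_f$ when $N=1$, by a theorem of Wirth \cite{Wir19}. When $N\ge2$, which includes branched transport in $\R^3$, the function $H_f$ has to be linear on some interval $[0,m_*]$ and strictly concave afterwards \cite[Proposition~2.8]{MP24}. This leaves two questions.
\begin{itemize}
\item Which costs are of the form $H_f$ when $N\ge2$? Is the condition above sufficient? This is the inverse problem of \cite[Section~5.2]{MP24}.
\item Can every $H$-mass be approximated by functionals of the form \eqref{energy}, in every dimension and codimension, together with its boundary constraint? For $k=1$ and the costs $H_f$, such an extension is proposed in \cite[Section~5.4]{MP24}.
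\end{itemize}

\subsection{Assumptions and main results}
We call $f:\R_+\times\R^N\to[0,+\infty]$ \emph{admissible} if it satisfies the assumptions of \cite{MP24}, namely:
\begin{enumerate}[label=\textnormal{(A$_\arabic*$)},leftmargin=*]
\item\label{A1} $f$ is lower semicontinuous, $f(0,0)=0$, and $f(t,\cdot)$ is convex for every $t$;
\item\label{A2} $f(t,\xi)\ge\alpha|\xi|^p-\beta t$ for some $\alpha,\beta>0$ and $p>1$;
\item\label{A3} $H_f$ is finite and $H_f'(0^+)\le\liminf_{(t,\xi)\to(0^+,0)}f(t,\xi)/t$.
\end{enumerate}
We call $f$ \emph{isotropic} if it depends only on $t$ and $s=|\xi|$. We then write $f(t,s)$, which is non-decreasing in $s$ by convexity.

The relevant property of a cost is the following uniform concavity:
\begin{enumerate}[label=\textnormal{(UC)},leftmargin=*]
\item\label{UC} for every $M>0$ and every $\lambda<H'(0^+)$ there is $c>0$ such that $H''(m)\le-c$ for almost every $m\in(0,M)$ with $H'(m)\le\lambda$.
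\end{enumerate}

\begin{theorem}\label{thmInverse}
Let $N\ge2$ and let $H$ be a cost. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item for every $M>0$ there is an admissible isotropic Lagrangian $f$ on $\R_+\times\R^N$ such that $H_f=H$ on $[0,M]$;
\item $H$ satisfies \ref{UC}.
\end{enumerate}
\end{theorem}

Our second result answers the second question positively. Given a cost $H$ and $\eps\in(0,1/e)$, we set $\eta\coloneqq|\log\eps|^{-1/2}$ and, for $g\ge0$,
\[
\Lambda(g)\coloneqq\sup_{m>0}\frac{H(m)-g}{m},\qquad \Lambda_\eta(g)\coloneqq\sup_{m\ge\sqrt\eta}\frac{H(m)-g}{m}.
\]
Thus $\Lambda(g)$ is the least slope of a line through $(0,g)$ that lies above the graph of $H$. We define
\begin{equation}\label{universal}
f_\eps(t,s)\coloneqq t\,\Lambda_\eta\bigl(\eta\log(1+t)\bigr)+\frac{\eta}{N^N\omega_N}\Bigl(\frac{s}{1+t}\Bigr)^N+\eps s^2 .
\end{equation}

\begin{theorem}\label{thmGamma}
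Let $0\le k<d$, let $H$ be any cost, and let $\ener_\eps$ be given by \eqref{energy} and \eqref{universal}. Then $\ener_\eps$ $\Gamma$-converges to $\mass^H$, and the boundary may be prescribed. Precisely, for every normal $k$-current $T$:
\begin{enumerate}[\upshape(i)]
\item if $\eps_n\to0$ and $v_n\to T$, then $\liminf_n\ener_{\eps_n}(v_n)\ge\mass^H(T)$;
\item there are Lipschitz fields $v_\eps\to T$ such that $\ener_\eps(v_\eps)\to\mass^H(T)$ and, if $k\ge1$, $\partial v_\eps=\rho_\eta*\partial T$.
\end{enumerate}
\end{theorem}

\subsection{Remarks and applications}

\subsubsection*{Strict concavity is not enough}
The cost $m\mapsto\int_0^me^{-(x-1)^3}\dd x$ is real analytic and strictly concave, but it violates \ref{UC} at $m=1$. So it is not of the form $H_f$ with $f$ admissible and isotropic. On the other hand, \ref{UC} requires no smoothness, does not depend on $N\ge2$, and holds for all powers $m^a$ with $0<a\le1$.

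\subsubsection*{Scope of Theorem~\ref{thmInverse}}
Bounded ranges of masses suffice for transport between probability measures. The restriction cannot simply be dropped, because \ref{A2} forces polynomial growth at infinity, even for anisotropic Lagrangians (Proposition~\ref{growth}). Hence the necessary condition of \cite{MP24} is not sufficient in their full class either. We do not know whether \ref{UC} is necessary without isotropy. The Lagrangians built for Theorem~\ref{thmInverse} take the value $+\infty$, as is allowed in \cite{MP24}. Those in \eqref{universal} are finite and continuous.

\subsubsection*{Earlier approximations}
For $k=1$ and powers $m^a$ above a dimensional threshold, functionals of the form \eqref{energy} were introduced by Oudet and Santambrogio \cite{OS11} in the plane. Monteil extended their result to higher dimensions \cite{Mon15} and treated the divergence constraint \cite{Mon17}. Models with auxiliary phase fields cover piecewise affine costs in the plane \cite{FDW20}, and particular costs of size--mass type for all $k$ and $d$ \cite{CFM19}. To our knowledge, no approximation of general costs was available in codimension $N\ge2$. Theorem~\ref{thmGamma} uses a single field and needs no irrigability assumption on $H$. It implies convergence of minimizers (Corollary~\ref{minimizers}). Its scales are logarithmic, and we make no claim about numerical efficiency.

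\subsubsection*{How the formula works}
The second term in \eqref{universal} does not depend on $H$. By the capacity estimate behind Moser's sharp inequality \cite{Mos71}, it charges $g$ for concentrating any positive mass at height $e^{g/\eta}$. At that height the first term charges $\Lambda(g)$ per unit mass. Optimizing the height gives $\inf_g(g+\Lambda(g)m)=H(m)$. The last term only provides coercivity.

\subsubsection*{The diffuse part}
When $1<k<d-1$, the orientation of $T^\diff$ need not be a simple $k$-vector, and slicing does not recover its mass. Chambolle, Ferrari and Merlet \cite[Section~1.3]{CFM21} expected \eqref{Hmass} to be lower semicontinuous when $H'(0^+)<+\infty$, and left this open. The rectifiable case is treated in \cite{Whi99a,CDMS17}, and the case $k=1$ in \cite{BW18}. We confirm the expectation for concave costs (Corollary~\ref{lsc}). The main tool is a truncation along a level set of a maximal function, in the spirit of Acerbi and Fusco \cite{AF84}.

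\subsection{Structure of the paper}
Section~\ref{secProfiles} studies radial optimal profiles and proves that \ref{UC} is necessary. Section~\ref{secConstruction} constructs a Lagrangian with prescribed cost and completes the proof of Theorem~\ref{thmInverse}. Section~\ref{secGamma}, which can be read independently, proves Theorem~\ref{thmGamma}. Section~\ref{secExamples} contains the growth obstruction and the applications.

\section{Optimal profiles and uniform concavity of the minimal cost function}\label{secProfiles}

In this section $N\ge2$ and $f$ is admissible and isotropic. We fix $0\le\lambda_1<H_f'(0^+)$ and a mass $m>0$ at which $H_f$ is differentiable, with $\lambda\coloneqq H_f'(m)\le\lambda_1$.

By \ref{A3} and monotonicity in $s$, there are $\lambda_2>\lambda_1$ and $t_0>0$ with $f(t,s)\ge\lambda_2t$ for all $t\le t_0$ and all $s$. A convex combination of this bound with \ref{A2} gives
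\begin{equation}\label{tail}
f(t,s)-\lambda t\ge c_0(t+s^p)\qquad\text{for }t\le t_0,
\end{equation}
where $t_0$ and $c_0>0$ depend only on $f$ and $\lambda_1$.

\subsection{Radial profiles and their pressure}

\begin{lemma}\label{radial}
The infimum $H_f(m)$ is attained by a function $u(x)=U(|x|)$ with $U$ non-increasing.
\end{lemma}
\begin{proof}
For admissible $f$, a minimizer $u$ exists whenever $H_f$ is not linear on $[0,m]$ \cite[Proposition~3.12]{MP24}, and this is the case here. As $\nabla u\in L^p$, its symmetric decreasing rearrangement $u^*$ is a Sobolev function. Both functions push the Lebesgue measure to the same measure $\nu$ on $(0,+\infty)$. Let $s_u(t)$ be the conditional mean of $|\nabla u|$ given $u=t$. The coarea formula gives $s_u\,\nu=\operatorname{Per}(\{u>t\})\dd t$, so $s_{u^*}\le s_u$ by the isoperimetric inequality. Moreover $|\nabla u^*|$ is almost everywhere a function of $u^*$, hence equals $s_{u^*}(u^*)$ on $\{u^*>0\}$. By monotonicity and Jensen's inequality,
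\[
\int f(u^*,|\nabla u^*|)=\int f(t,s_{u^*})\dd\nu\le\int f(t,s_u)\dd\nu\le\int f(u,|\nabla u|).\qedhere
\]
\end{proof}

We fix such a $U$. It is locally absolutely continuous on $(0,+\infty)$ and tends to $0$ at infinity. For a radial profile $V$ let
\[
\Phi(V)\coloneqq N\omega_N\int_0^\infty\bigl(f(V,|V'|)-\lambda V\bigr)r^{N-1}\dd r .
\]
If $V$ has mass $m'$, then
\begin{equation}\label{optimal}
\Phi(V)-\Phi(U)\ge H_f(m')-H_f(m)-\lambda(m'-m),
\end{equation}
and the right-hand side is $o(m'-m)$. We introduce
\[
L\coloneqq f(U,|U'|)-\lambda U,\qquad L_0\coloneqq f(U,0)-\lambda U,\qquad P(r)\coloneqq\frac{N-1}{r^{N-1}}\int_r^\infty L(z)z^{N-2}\dd z .
\]
We call $P$ the \emph{pressure}. For smooth $f$ it is the classical Hamiltonian of the radial Euler--Lagrange equation. The definition above needs no derivative of $f$.

We will use the following inner variations. For a compact set $Z\subset(0,+\infty)$ and small $|\tau|$, put $\zeta(r)=|Z\cap[0,r]|\le r$ and define $U_\tau$ by $U_\tau(r+\tau\zeta(r))=U(r)$. The mass of $U_\tau$ is $m+O(\tau)$. If $G$ is integrable on $Z$, Fubini's theorem gives
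\begin{equation}\label{inner}
\int_0^\infty(L+\tau G\mathbf 1_Z)(r+\tau\zeta)^{N-1}\dd r=\frac{\Phi(U)}{N\omega_N}+\tau\int_Z(G+P)r^{N-1}\dd r+O(\tau^2).
\end{equation}

\begin{lemma}\label{pressure}
The pressure has the following properties.
\begin{enumerate}[\upshape(i)]
\item $P$ is non-increasing, non-negative, and positive on $\{U>0\}$.
\item $\Phi(U)-\Phi(U(\cdot+a))\ge\frac12N\omega_N\,a^2(r-a)^{N-2}P(r)$ whenever $0<a<r$.
\item $P(a)+L_0(a)>0$ whenever $0<U(a)<U(0^+)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\tau>0$ the variation lowers the slopes. So $\Phi(U_\tau)/(N\omega_N)$ is at most the left-hand side of \eqref{inner} with $G=L$. By \eqref{optimal} we get $L+P\ge0$ almost everywhere, that is,
\begin{equation}\label{Pprime}
P'=-(N-1)(L+P)/r\le0 .
\end{equation}
Since $|L|r^{N-1}$ is integrable, $r^NP(r)$ tends to $0$ as $r\to0$ and as $r\to\infty$. By \eqref{tail}, $P>0$ where $0<U\le t_0$. This proves (i).

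Consider the free energy of a ball of radius $z\ge0$ with critical radius $r$,
\[
F(r,z)\coloneqq\frac{rz^{N-1}}{N-1}-\frac{z^N}{N},\qquad \partial_zF=z^{N-2}(r-z).
\]
It has a strict positive maximum at $z=r$. By \eqref{Pprime}, for every constant $c\ge-r$,
\begin{equation}\label{identity}
L(r)(r+c)^{N-1}=F(r,r+c)|P'(r)|-\frac{\mathrm d}{\mathrm dr}\Bigl(P(r)\frac{(r+c)^N}{N}\Bigr).
\end{equation}
In particular $\Phi(U)=N\omega_N\int_0^\infty F(r,r)|P'|\dd r$. For $a>0$ and $b\ge0$ let $V(r)=U(a+(r-b)_+)$. Integrating \eqref{identity} over $(a,+\infty)$ with $c=b-a$, we find
\begin{multline}\label{surgery}
\Phi(U)-\Phi(V)\ge N\omega_N\int_a^\infty\bigl(F(r,r)-F(r,r-a+b)\bigr)|P'(r)|\dd r\\-\omega_Nb^N\bigl(P(a)+L_0(a)\bigr),
\end{multline}
where the last term is absent if $b=0$. As $F(r,r)-F(r,r-a)\ge\frac12a^2(r-a)^{N-2}$, the choice $b=0$ gives (ii).

In the situation of (iii), the mass of $V$ is continuous in $b$, smaller than $m$ at $b=0$, and unbounded. Choose $b>0$ such that it equals $m$. Then $b\ne a$, because $b=a$ gives $V=\min\{U,U(a)\}$. The left-hand side of \eqref{surgery} is non-positive, and the integral is positive because $\int_a^\infty|P'|=P(a)>0$. This proves (iii).
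\end{proof}

\subsection{Uniform concavity in dimension \texorpdfstring{$N\ge2$}{N>=2}}

\begin{proposition}\label{necessity}
The cost $H_f$ satisfies \ref{UC}.
\end{proposition}
\begin{proof}
Assume in addition that $m\le M$ and that $H_f$ has a second order expansion at $m$, which is true almost everywhere. Constants $c,C>0$ depend only on $f$, $\lambda_1$ and $M$.

\step{Step 1: eroding the profile.}
By \ref{A2} we have $\|\nabla u\|_{L^p}\le C$, and $U(1)\le M/\omega_N$. Integration by parts gives
\begin{equation}\label{parts}
(N-1)\int_0^rU(z)z^{N-2}\dd z=U(r)r^{N-1}+\int_0^r|U'(z)|z^{N-1}\dd z .
\end{equation}
Using this with $r=1$, and the mass bound on $(1,+\infty)$, we get $\int_0^\infty Ur^{N-2}\dd r\le C$. So the mass of $U(\cdot+a)$ differs from $m$ by at most $Ca$. Now \eqref{optimal} and Lemma~\ref{pressure}(ii) yield, as $a\to0$ and uniformly in $r>a$,
\[
(r-a)^{N-2}P(r)\le C|H_f''(m)|+o(1).
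\]
Therefore
\begin{equation}\label{curvature}
r^{N-2}P(r)\le C|H_f''(m)|\qquad\text{for all }r>0 .
\end{equation}
In particular $r^{N-1}P(r)\to0$ as $r\to0$. Since $L\ge-\lambda U$, it follows that $Lr^{N-2}$ is integrable on $(0,+\infty)$ with integral zero.

\step{Step 2: a lower bound for the pressure.}
By the last remark and \eqref{tail}, $U$ exceeds $t_0$ somewhere. Choose $r_0>0$ with $U(r_0)=t_0$. The mass bound gives $r_0\le C$. With $p'=p/(p-1)$, \eqref{tail} and Young's inequality give
\begin{equation}\label{below}
r_0^{N-1}P(r_0)\ge c\,r_0^{N-2}\int_{r_0}^\infty U^{1/p'}|U'|\dd r\ge c\,r_0^{N-2}.
\end{equation}
On the other hand, by \ref{A2} and \eqref{parts},
\begin{align*}
r_0^{N-1}P(r_0)&=-(N-1)\int_0^{r_0}Lr^{N-2}\dd r\\
&\le Cr_0^{N-1}+\int_0^{r_0}\bigl(Cr_0|U'|-\alpha|U'|^p\bigr)r^{N-2}\dd r\le Cr_0^{N-1}.
\end{align*}
Comparison with \eqref{below} shows that $r_0\ge c$. Thus $r_0^{N-2}P(r_0)\ge c\,r_0^{N-3}\ge c$, and \eqref{curvature} gives $H_f''(m)\le-c$.
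\end{proof}

\section{Lagrangians with prescribed minimal cost function}\label{secConstruction}

Let $N\ge2$, let $H$ satisfy \ref{UC}, and let $M>0$. Set $\lambda_0=H'(0^+)$, and let $[0,m_*]$ be the largest interval on which $H$ is linear. If $m_*\ge M$, then $f=\lambda_0t+s^2$ solves the problem, as one sees by spreading the mass. We therefore assume $m_*<M$. Then $H'$ is strictly decreasing on $(m_*,+\infty)$. We fix a point $\bar m>M$ of differentiability of $H$ and set
\[
\bar g\coloneqq H(\bar m)-\bar mH'(\bar m)>0,\qquad \kappa\coloneqq\frac{\min\{\bar m-M,\ H'(\bar m)\}}{2\bar g}>0 .
\]

The plan is the following. We impose a gradient constraint under which every optimal profile consists of a plateau and a flank of fixed shape. For a given height, the mass and the energy of these profiles describe a curve parametrized by the size of the plateau. We make these curves almost straight, and we choose the price of the plateau so that each of them touches the graph of $H$ from above. By \ref{UC} the contact point is unique, so it moves continuously with the height.

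\subsection{Perturbed tangent lines}
For $a=(\mu_0,\dots,\mu_{N-1},\gamma_1,\dots,\gamma_{N-1})\in\R_+^{2N-1}$, $g\in(0,\bar g]$ and $x>0$, put
\begin{gather*}
m_a(x)\coloneqq x+\sum_{j=0}^{N-1}\mu_jx^{j/N},\qquad\gamma_a(x)\coloneqq\sum_{j=1}^{N-1}\gamma_jx^{j/N},\\
Q_{g,a}(x)\coloneqq\frac{H(m_a(x))-g-\gamma_a(x)}{x}.
\end{gather*}
The function $Q_{g,0}$ tends to $-\infty$ at $0$ and to $H'(+\infty)$ at infinity. Its supremum $\Lambda(g)\ge H'(\bar m)>H'(+\infty)$ is thus attained, and it is smaller than $\lambda_0$. It is a supergradient of $H$ at every maximizer. So the maximizer $\mathfrak m(g)$ is unique by \ref{UC}, and $\mathfrak m(g)\le\mathfrak m(\bar g)=\bar m$. Moreover $\Lambda(g)\to\lambda_0$ as $g\to0$, whence $\limsup_{g\to0}\mathfrak m(g)\le m_*$.

\begin{lemma}\label{tangent}
There is a non-decreasing function $\delta:(0,\bar g]\to(0,+\infty)$ with the following property. If $|a|\le\delta(g)$, then $H(\mu_0)<g$, the function $Q_{g,a}$ has exactly one maximizer $x$, and
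\begin{equation}\label{close}
|m_a(x)-\mathfrak m(g)|+|Q_{g,a}(x)-\Lambda(g)|\le\kappa g .
\end{equation}
On this set of parameters, $x$ and $Q_{g,a}(x)>0$ depend continuously on $(g,a)$.
\end{lemma}
\begin{proof}
Let $g_n\to g\in(0,\bar g]$ and $a_n\to0$. There is $x_0>0$ such that $H(m_{a_n}(x_0))<g_n$ for large $n$, so that $Q_{g_n,a_n}<0$ on $(0,x_0]$. Since $H$ is Lipschitz on $[x_0,+\infty)$, we have $Q_{g_n,a_n}\to Q_{g,0}$ uniformly there. Hence maximizers exist for large $n$, all of them tend to $\mathfrak m(g)$, and the maximum $q_n$ tends to $\Lambda(g)$.

Define $E_n$ near $\mathfrak m(g)$ by $E_n(m_{a_n}(x))=g_n+\gamma_{a_n}(x)+q_nx$. Then $E_n\ge H$, and $E_n$ converges in $C^2$ to an affine function of slope $\Lambda(g)<\lambda_0$. Two maximizers would give two contact points $m_1<m_2$, at which $E_n'(m_i)$ is a supergradient of $H$. By \ref{UC} we would have $E_n'(m_1)-E_n'(m_2)\ge c(m_2-m_1)$ with $c>0$ independent of $n$. This is impossible for large $n$.

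By compactness, for every $g_0>0$ the first three assertions hold for all $g\in[g_0,\bar g]$ once $|a|$ is below some threshold in $(0,1]$. Let $\delta(g_0)$ be half the supremum of these thresholds.

The maximum is positive by \eqref{close} and the choice of $\kappa$. Along a convergent sequence of such parameters, the maximizers are bounded by \eqref{close}. They stay away from $0$ because $H(m_a(x))>g>H(\mu_0)$. Continuity now follows from uniqueness.
\end{proof}

Decreasing $\delta$, we also assume that $\delta(g)\le g$ and $\delta(g)(\Lambda(g)+\kappa\bar g)\le1$.

\subsection{Flanks with almost constant energy}
In the next lemma, $r(t)$ is the radius at level $t$ of a profile of height $h$ with a plateau of radius $R$, and $x$ is the mass below the plateau.

\begin{lemma}\label{flank}
There are $t_*>0$, continuous functions $\ell,b:(0,t_*]\to(0,+\infty)$, a continuous increasing bijection $g:(0,t_*]\to(0,\bar g]$ and a continuous map $a:(0,t_*]\to\R_+^{2N-1}$ with the following properties. First,
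\begin{equation}\label{small}
\inf_{t}t\ell(t)>0,\qquad |a(h)|+\frac{h\ell(h)}{b(h)}\le\delta(g(h))\quad\text{for all }h .
\end{equation}
Second, for $h\in(0,t_*]$, $R\ge0$, $r(t)\coloneqq R+\int_t^h\ell$ and $x\coloneqq\omega_NhR^N$,
\begin{equation}\label{moments}
\omega_N\int_0^hr^N\dd t=m_{a(h)}(x),\qquad N\omega_N\int_0^hb\,r^{N-1}\dd t=g(h)+\gamma_{a(h)}(x).
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi:(0,+\infty)\to(0,1]$ be a $C^1$ function, to be chosen later, with $\psi(0^+)=0$ and $0\le\psi'\le1/(4N)$. Constants in this proof depend only on $N$ and $\bar g$. Solve $tI'(t)=\psi(I(t))^{2N-1}$ with $I(1)=1$. Since $\psi(y)\le y$, the solution is an increasing bijection of $(0,+\infty)$. With $\sigma=\psi\circ I$ we have
\[
I(h)=\int_0^h\sigma^{2N-1}\frac{\mathrm dt}{t},\qquad 0\le\frac{t\sigma'}{\sigma}\le\frac1{4N}.
\]
We set
\[
D(t)\coloneqq\sigma(t)^2t^{-1/N},\qquad\ell\coloneqq-D',\qquad b(t)\coloneqq\sigma(t)t^{-1/N}.
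\]
Then $D/(2N)\le t\ell\le D/N$. So $t\ell/b\le\sigma$, and $t\ell$ is bounded below on bounded intervals.

Now $r(t)=R+D(t)-D(h)$. The binomial formula gives \eqref{moments}, with
\[
g(h)=N\omega_N\int_0^hb(t)\,(D(t)-D(h))^{N-1}\dd t
\]
and with non-negative coefficients that satisfy
\[
\mu_0(h)\le\omega_N\sigma(h)I(h),\qquad\mu_j(h)+\gamma_j(h)\le C\sigma(h)\,h^{-j/N}\int_0^ht^{j/N-1}\dd t\le C\sigma(h)
\]
for $1\le j\le N-1$. All these functions are continuous by dominated convergence, and $g$ is strictly increasing.

Since $bD^{N-1}=\sigma^{2N-1}/t$, we have $g\le CI$. Conversely, $D(h)\le2^{-1/(2N)}D(t)$ for $t\le h/2$, and $\sigma(t/2)\ge2^{-1/(4N)}\sigma(t)$. Hence $g(h)\ge cI(h/2)\ge c_1I(h)$. We define $t_*$ by $g(t_*)=\bar g$. For $h\le t_*$ we obtain
\[
|a(h)|+h\ell(h)/b(h)\le C_1\sigma(h)\le C_1\psi(g(h)/c_1).
\]
As $\delta$ is positive and non-decreasing, $\psi$ can be chosen so that $C_1\psi(y/c_1)\le\delta(y)$ on $(0,\bar g]$.
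\end{proof}

\subsection{Solution of the inverse problem}

\begin{proof}[Proof of Theorem~\ref{thmInverse}]
Proposition~\ref{necessity} shows that (i) implies (ii). For the converse, let $x(h)$ be the maximizer of $Q_{g(h),a(h)}$ and let $q(h)$ be the maximum. Both are continuous on $(0,t_*]$, and $q(h)\to\lambda_0$ as $h\to0$. Define
\[
f(t,s)\coloneqq tq(t)+\bigl(b(t)-tq(t)\ell(t)\bigr)s\qquad\text{if $0<t\le t_*$ and $0\le s\le1/\ell(t)$},
\]
together with $f(0,0)\coloneqq0$ and $f\coloneqq+\infty$ elsewhere. The coefficient of $s$ is non-negative by \eqref{close}, \eqref{small} and our choice of $\delta$. The domain of $f$ is closed and bounded, and $s\le Ct$ on it. Hence $f$ satisfies \ref{A1}, and \ref{A2} for every $p$.

\step{Step 1: $H_f\le H$ on $[0,M]$.}
Let $U^{h,R}$ be the profile that equals $h$ on $[0,R]$ and satisfies $U^{h,R}(r(t))=t$ for $t<h$. On its flank $|U'|=1/\ell(U)$ and $f=b(U)/\ell(U)$. By \eqref{moments}, with $x=\omega_NhR^N$,
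\begin{equation}\label{curve}
U^{h,R}\text{ has mass }m_{a(h)}(x)\text{ and energy }g(h)+\gamma_{a(h)}(x)+q(h)x .
\end{equation}
For $x=x(h)$ this energy equals $H$ of the mass. The mass $m_{a(h)}(x(h))$ is continuous in $h$. By \eqref{close}, it exceeds $M$ at $h=t_*$, and its upper limit as $h\to0$ is at most $m_*$. So it takes every value in $(m_*,M]$, and $H_f\le H$ there. If $m_*>0$, we let $h\to0$ in \eqref{curve} with the mass fixed. This gives $H_f(m)\le\lambda_0m=H(m)$ on $[0,m_*]$.

In particular $H_f$ is a cost and $H_f'(0^+)\le\lambda_0=\lim_{t\to0}q(t)$. Thus $f$ is admissible.

\step{Step 2: $H_f\ge H$.}
By continuity, it suffices to consider a mass $m>0$ at which $H_f$ is differentiable. Functions of finite energy are uniformly Lipschitz, so they are uniformly small when their mass is small. Therefore $H_f'(0^+)\ge\lambda_0$. If $H_f'(m)=H_f'(0^+)$, we conclude that $H_f(m)\ge\lambda_0m\ge H(m)$.

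Otherwise Section~\ref{secProfiles} applies. Let $U$ be the optimal profile and $h=U(0^+)\le t_*$. Since $|U'|\le CU$, the profile is positive everywhere. We claim that $\ell(U)|U'|=1$ almost everywhere on $\{U<h\}$. If not, there is a compact subset $Z$ of $\{U<h\}$, of positive measure, on which $\ell(U)|U'|$ is bounded away from $1$. The variations $U_\tau$ then respect the gradient constraint for small $|\tau|$. As $f$ is affine in $s$ on its domain, $\Phi(U_\tau)/(N\omega_N)$ equals the left-hand side of \eqref{inner} with $G=L_0$. By \eqref{optimal},
\[
\int_Z(L_0+P)\,r^{N-1}\dd r=0,
\]
which contradicts Lemma~\ref{pressure}(iii).

Hence $U=U^{h,R}$ for some $R\ge0$. If $R>0$, its energy \eqref{curve} is at least $H(m)$ by the definition of $q(h)$. If $R=0$, the same holds because $g(h)>H(\mu_0(h))$.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence towards the \texorpdfstring{$H$}{H}-mass of currents}\label{secGamma}

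From now on $N=d-k\ge1$, $H$ is any cost, and $f_\eps$ is given by \eqref{universal}. The function $\Lambda_\eta$ is non-negative, non-increasing, $\eta^{-1/2}$-Lipschitz and bounded by $H(1)\eta^{-1/2}$. It increases to $\Lambda$ as $\eta\to0$, and $\Lambda(g)$ increases to $H'(0^+)$ as $g\to0$.

For $u\ge0$ we write $W\coloneqq\log(1+\eps^Nu)$. Then
\begin{equation}\label{density}
\eps^{-N}f_\eps(\eps^Nu,\eps^{N+1}|\nabla u|)\ge u\,\Lambda_\eta(\eta W)+\frac{\eta}{N^N\omega_N}|\nabla W|^N .
\end{equation}
Along a sequence $\eps_n\to0$ we omit the index of $\eps$ and $\eta$.

\subsection{Lower bound on a cross-section}

\begin{lemma}\label{section}
Let $u_n\in W^{1,1}(\R^N,\R_+)$, and let $e_n$ be the right-hand side of \eqref{density} for $u_n$. Assume that $u_n$ and $e_n$ are bounded in $L^1$ and converge weakly to measures $\mu$ and $e$. Then
\[
e\ge\sum_xH(\mu(\{x\}))\,\delta_x+H'(0^+)\,\mu^\diff .
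\]
\end{lemma}
\begin{proof}
Along a subsequence, the two terms of $e_n$ converge to measures $e'$ and $\gamma$ respectively. Fix $x$ and $g>g'>\gamma(\{x\})$. Choose a ball $B$ centered at $x$ with $\gamma(\bar B)<g'$, and $\phi\in C_c^\infty(B,[0,1])$ equal to $1$ on a smaller concentric ball $B'$. We claim that
\begin{equation}\label{noMass}
\int_{B'\cap\{\eta W_n>g\}}u_n\longrightarrow0 .
\end{equation}
Since $\int W_n^N\le C\eps^N\int u_n\to0$, the function $z=\phi W_n$ satisfies $\eta\int|\nabla z|^N\le N^N\omega_Ng'$ for large $n$. If $N=1$, this gives $\eta z\le g'$, and \eqref{noMass} follows.

If $N\ge2$, let $V(t)=|\{z>t\}|$, so that $V(1)\le C\eps^N$. Symmetrization and H\"older's inequality give the capacity estimate
\[
N^N\omega_N(t-1)^N\le\Bigl(\log\frac{V(1)}{V(t)}\Bigr)^{N-1}\int|\nabla z|^N\qquad\text{if $t>1$ and $V(t)>0$.}
\]
Hence there is $\kappa>1$ such that $V(t)\le C\eps^Ne^{-\kappa t}$ for all $t\ge g/\eta$ and large $n$. On $B'$ we have $u_n\le\eps^{-N}e^z$. So the integral in \eqref{noMass} is at most $Ce^{-(\kappa-1)g/\eta}$, which proves the claim.

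It follows that $e'\ge\Lambda(g)\mu$ on $B'$. If $m=\mu(\{x\})>0$, then
\[
e(\{x\})\ge\gamma(\{x\})+\Lambda(g)m\ge\gamma(\{x\})-g+H(m),
\]
and we let $g\downarrow\gamma(\{x\})$. Outside the countably many atoms of $\gamma$, every $g>0$ is allowed. This gives $e\ge H'(0^+)\mu^\diff$.
\end{proof}

\subsection{Regions of high and low density}
Here $k\ge1$. The first lemma shows that the region where a current has high $k$-dimensional density contributes little to its average. The second shows that in the remaining region, little mass reaches a great height.

\begin{lemma}\label{high}
Let $S\in W^{1,1}(\R^d,\bigwedge_k\R^d)$ be supported in a ball $B$ of radius $r$, and let $\sigma\ne0$ be a finite positive measure on $B$. Put
\[
O_\vartheta\coloneqq\{x\in\R^d:\ \sigma(B_s(x))>\vartheta s^k\text{ for some }s>0\}.
\]
For every integer $K\ge K_0(d)$ there is $\vartheta\in(0,K^Kr^{-k}\sigma(B)]$ such that
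\[
\Bigl\|\int_{O_\vartheta}S\Bigr\|\le C(d)\,K^{-1/k}\bigl(\mass(S)+r\,\mass(\partial S)\bigr).
\]
\end{lemma}
\begin{proof}
One of the values $\vartheta=K^jr^{-k}\sigma(B)$, $1\le j\le K$, satisfies
\begin{equation}\label{pigeon}
\int_{O_\vartheta\setminus O_{K\vartheta}}\|S\|\le\mass(S)/K .
\end{equation}
The set $O_\vartheta$ is open and contained in the doubled ball. Take a Whitney partition of unity $(\phi_Q)$ on it. Thus the cubes $Q\subset O_\vartheta$ have bounded overlap, the side $\ell\le Cr$ of $Q$ is comparable to $\dist(Q,\R^d\setminus O_\vartheta)$, the function $\phi_Q$ is supported in $Q$, and $|\nabla\phi_Q|\le C/\ell$.

Fix $Q$. Comparing with a nearby point outside $O_\vartheta$, we get $\sigma(B_s(x))\le C\vartheta s^k$ for $x\in Q$ and $s\ge\ell$. If $K$ is large, every point of $Q\cap O_{K\vartheta}$ is therefore the center of a ball of radius $s<\ell$ and of measure larger than $K\vartheta s^k$. By Vitali's lemma, $Q\cap O_{K\vartheta}$ is covered by balls whose radii satisfy $\sum s_i^k\le C\ell^k/K$.

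Let $\pi$ be the projection onto a coordinate $k$-plane and $S_\pi$ the corresponding component of $S$. The set $Y=\pi(Q\cap O_{K\vartheta})$ has measure at most $C\ell^k/K$. The current $\pi_\sharp(\phi_QS)$ is given by the function $w(y)=\int_{\pi^{-1}(y)}\phi_QS_\pi$, whose total variation is at most $\mass(\partial(\phi_QS))$. We use the Sobolev inequality in $\R^k$ on $Y$, and the trivial bound outside $Y$:
\[
\Bigl|\int\phi_QS_\pi\Bigr|\le\int_Y|w|+\int_{\R^k\setminus Y}|w|\le CK^{-1/k}\int_Q\bigl(\|S\|+\ell\|\partial S\|\bigr)+\int_{Q\setminus O_{K\vartheta}}\|S\| .
\]
It remains to sum over $Q$ and $\pi$ and to use \eqref{pigeon}.
\end{proof}

\begin{lemma}\label{low}
Let $u\in W^{1,1}(\R^d,\R_+)$, let $B$ be a ball, $A\subset B$ a Borel set and $\vartheta\le1/2$. Assume that every cube $Q$ of side $\ell\le\eps$ that meets $A$ is contained in $B$ and satisfies $\int_Qu\le\vartheta\ell^k$. Then for every integer $J\ge7$,
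\[
\int_{A\cap\{W\ge J\}}u\le C(d)\Bigl(\frac\vartheta J+\Bigl(\frac34\Bigr)^{J}\Bigr)\int_B|\nabla W|^N .
\]
\end{lemma}
\begin{proof}
For $x\in A$ and $i\ge0$, let $W^i(x)$ be the least median of $W$ on the dyadic cube of side $2^{-i}\eps$ that contains $x$. The mean of $\eps^Nu$ on the first of these cubes is at most $1/2$, so $W^0\le1$.

Fix an integer $j\ge J$. By Poincar\'e's inequality, the points of $A$ with $j\le W<j+1$ and $W^{2j}<j-1$ form a set of measure at most $C4^{-j}\eps^N\int_B|\nabla W|^N$. On this set $u\le3^{j+1}\eps^{-N}$. Summing over $j$, these points account for the second term.

Now let $x\in A$ satisfy $j\le W(x)<j+1$ and $W^{2j}(x)\ge j-1$. There are $4(j-2)$ intervals $I_a=(a/4,(a+1)/4)$, $a\in\mathbb N$, inside $(1,j-1)$. At least $2j-7\ge J$ of them contain none of the numbers $W^1(x),\dots,W^{2j-1}(x)$. For each such interval there is $i$ with $W^i(x)\le\inf I_a$ and $W^{i+1}(x)\ge\sup I_a$. We apply Poincar\'e's inequality to the truncation of $W$ at the two ends of $I_a$. It shows that the dyadic cube $Q\ni x$ of side $\ell=2^{-i}\eps$ satisfies
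\begin{equation}\label{jump}
\int_{Q\cap\{W\in I_a\}}|\nabla W|^N\ge c\,\ell^{d-N}=c\,\ell^k .
\end{equation}
For fixed $a$, the maximal dyadic cubes of side at most $\eps$ that meet $A$ and satisfy \eqref{jump} are disjoint. So their union $A_a$ satisfies
\[
\int_{A_a}u\le C\vartheta\int_{B\cap\{W\in I_a\}}|\nabla W|^N .
\]
Each point $x$ under consideration belongs to at least $J$ of the sets $A_a$. Summing over $a$ gives the first term.
\end{proof}

\subsection{Lower bound for the \texorpdfstring{$\Gamma$-$\liminf$}{Gamma-liminf}}

\begin{proposition}\label{lower}
Let $\eps_n\to0$ and $v_n\to T$. Assume that the integrands $e_n$ of $\ener_{\eps_n}(v_n)$ are bounded in $L^1$ and converge weakly to a measure $e$. Then
\[
e\ge H(\theta)\hdm^k\mres\Sigma+H'(0^+)\|T^\diff\| .
\]
\end{proposition}
\begin{proof}
Let $u_n=\|v_n\|$. Since $f_\eps$ is non-decreasing in $s$, the function $e_n$ dominates the right-hand side of \eqref{density} for $u_n$. For $k=0$ the claim follows from Lemma~\ref{section}, because any weak limit of $u_n$ dominates $\|T\|$. Let $k\ge1$. The two measures on the right are mutually singular, so we treat them separately.

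\step{Step 1: the rectifiable part.}
Let $\pi$ be the orthogonal projection onto a $k$-plane. Along a subsequence, almost every slice of $v_n$ by $\pi^{-1}(y)$ converges in flat norm to the slice $T_y$ of $T$. Also, $T_y\mres\Sigma$ is the slice of $T\mres\Sigma$ \cite[Proposition~3.1]{Whi99b}, so $T_y$ has an atom $\pm\theta(x)$ at each $x\in\Sigma\cap\pi^{-1}(y)$.

Let $\phi\in C_c(\R^d,\R_+)$ and $\delta>0$. For almost every $y$,
\[
\liminf_n\int_{\pi^{-1}(y)}\bigl(\phi e_n+\delta(e_n+u_n)\bigr)\ge\sum_{x\in\Sigma\cap\pi^{-1}(y)}\phi(x)H(\theta(x)).
\]
Indeed, if the lower limit is finite, we apply Lemma~\ref{section} along a subsequence that realizes it, and use $\mu\ge\|T_y\|$. We integrate in $y$, apply Fatou's lemma and the area formula, and let $\delta\to0$. This gives $e\ge J_\pi H(\theta)\hdm^k\mres\Sigma$, where $J_\pi$ is the Jacobian of $\pi$ on $\Sigma$. The supremum of $J_\pi$ over a countable dense set of planes is $1$. Hence $e\ge H(\theta)\hdm^k\mres\Sigma$.

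\step{Step 2: the diffuse part.}
Let $0<\lambda<H'(0^+)$. Choose $g>0$ such that $\Lambda_\eta(g)\ge\lambda$ for small $\eta$. We may assume that the measures $\nu_n=(u_n+\|\partial v_n\|+e_n)\mathcal L^d$ converge weakly to some $\nu$. Then $\|T^\diff\|$-almost every point $x$ has the following properties:
\begin{itemize}
\item $\nu(\bar B_r(x))=o(r^k)$, since the points of positive upper density form an $\hdm^k$-$\sigma$-finite set;
\item $x$ is a Lebesgue point of $\mathrm dT/\mathrm d\nu$ and of $\mathrm de/\mathrm d\nu$;
\item $\nu(\bar B_r(x))\le C\nu(B_{r/2}(x))$ along a sequence $r\to0$, since $r^{-d}\nu(B_r(x))$ is bounded below for $\nu$-almost every $x$.
\end{itemize}

Fix such an $x$, a large integer $K$, and then a small radius $r$ from this sequence. Let $B=B_r(x)$, and let $\phi\in C_c^\infty(B,[0,1])$ equal $1$ on $B_{r/2}(x)$, with $|\nabla\phi|\le3/r$. Lemma~\ref{high}, applied to $S=\phi v_n$ and $\sigma=\nu_n\mres B$, gives $\vartheta\le K^Kr^{-k}\nu_n(B)$ such that
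\[
\Bigl\|\int\phi v_n\Bigr\|\le\int_A\phi u_n+CK^{-1/k}\nu_n(B),\qquad A\coloneqq\supp\phi\setminus O_\vartheta .
\]
For large $n$, Lemma~\ref{low} applies to $A$, with $C\vartheta$ in place of $\vartheta$ and with $J=\lfloor g/\eta\rfloor$. Since $\int_B|\nabla W_n|^N\le C\nu_n(B)/\eta$, it gives
\[
\int_{A\cap\{W_n\ge J\}}u_n\le\bigl(C\vartheta/g+o(1)\bigr)\nu_n(B).
\]
On $\{W_n<J\}$ we have $\lambda u_n\le e_n$. Letting $n\to\infty$, we obtain
\[
\Bigl\|\int\phi\dd T\Bigr\|\le\frac1\lambda\int\phi\dd e+C\Bigl(K^{-1/k}+\frac{K^K\nu(\bar B)}{g\,r^k}\Bigr)\nu(\bar B).
\]
We divide by $\int\phi\dd\nu\ge c\,\nu(\bar B)$, let $r\to0$, and then let $K\to\infty$. This shows that $\lambda\|\mathrm dT/\mathrm d\nu\|\le\mathrm de/\mathrm d\nu$ at $x$. Hence $e\ge\lambda\|T^\diff\|$, and we let $\lambda\uparrow H'(0^+)$.
\end{proof}

\subsection{Upper bound for the \texorpdfstring{$\Gamma$-$\limsup$}{Gamma-limsup}}
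We write $X\lesssim Y$ if $X\le e^{C/\eta}Y$ for small $\eps$, with $C$ independent of $\eps$. The constant may depend on $H$, on the current to be approximated, and on the parameter $\delta$ below. All powers of $1/\eta$ are $\lesssim1$. Since $e^{C/\eta}=\eps^{-C\eta}$, a quantity that is $\lesssim\sqrt\eps$ tends to $0$.

\begin{lemma}\label{profile}
Let $\delta\in(0,1)$. For small $\eps$ and every $m\in(0,\eta^{-d}]$ there is $U:\R^N\to\R_+$ of mass $m$, whose Lipschitz constant and support radius are $\lesssim1$ uniformly in $m$, such that
\[
\int_{\R^N}f_\eps(U,|\nabla U|)\le H(m)+C(N)\,\delta\,(H(m)+m)+\sqrt\eps .
\]
\end{lemma}
\begin{proof}
If $m\le\sqrt\eta$, take $m$ times a fixed smooth compactly supported probability density. The first term of $f_\eps$ contributes at most $m\Lambda_\eta(0)\le H(m)$, and the others at most $C\eta m$.

Let $m\ge\sqrt\eta$. Choose $m_1>0$ with $H'(m_1^-)\le H'(+\infty)+\delta$, and let $x\mapsto g+\lambda x$ be a supporting line of $H$ at $\min\{m,m_1\}$. Then
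\[
0\le g\le\min\{H(m),H(m_1)\},\qquad\Lambda(g)\le\lambda,\qquad g+\lambda m\le H(m)+\delta m .
\]
Put $g'=g+\delta\min\{m,1\}$, $h=e^{g'/\eta}$ and $b=(1+\delta)N$, so that $2\le h\lesssim1$. Define
\[
U(x)\coloneqq\bigl(h\min\{1,(R/|x|)^b\}-1\bigr)_+,
\]
where $R$ is chosen so that the mass is $m$. Then $m$ is comparable to $hR^N$, with constants depending on $N$ and $\delta$. This gives the bounds on the Lipschitz constant and on the support. In particular $\eps\int|\nabla U|^2\le\sqrt\eps$.

We have $|\nabla\log(1+U)|=b/|x|$ for $R<|x|<Rh^{1/b}$, and this gradient vanishes elsewhere. So the second term of $f_\eps$ contributes exactly $(1+\delta)^{N-1}g'$.

On the set where $\eta\log(1+U)\ge g$, the first term contributes at most $\lambda m$. The complement is contained in $\{|x|>Re^{(g'-g)/(b\eta)}\}$, and $g'-g\ge\delta\sqrt\eta$. So it carries a mass of at most $C_\delta me^{-c_\delta/\sqrt\eta}$. As $\Lambda_\eta\le H(1)\eta^{-1/2}$, it contributes at most $\delta m$ for small $\eps$.
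\end{proof}

\begin{proposition}\label{upper}
Let $T$ be a normal $k$-current. There are Lipschitz fields $v_\eps\to T$, supported in neighborhoods that shrink to $\supp T$, such that $\partial v_\eps=\rho_\eta*\partial T$ if $k\ge1$, and
\[
\limsup_{\eps\to0}\mass(v_\eps)\le\mass(T),\qquad\limsup_{\eps\to0}\ener_\eps(v_\eps)\le\mass^H(T).
\]
\end{proposition}
\begin{proof}
If $\mass^H(T)=+\infty$, take $v_\eps=\rho_\eta*T$. Otherwise fix $\delta\in(0,1)$. We build fields with the right boundary for which the errors in flat distance, support, mass and energy are at most $C\delta+o(1)$, with $C$ independent of $\delta$. A diagonal argument then concludes.

\step{Step 1: a first polyhedral approximation.}
We claim that, within the $\delta$-neighborhood of $\supp T$, we can write $T=P+R+\partial V$ with $P$ polyhedral and
\[
\mass(P)\le\mass(T)+\delta,\quad\mass^H(P)\le\mass^H(T)+\delta,\quad\mass(R)+\mass^H(R)+\mass(V)\le\delta .
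\]
Similar statements appear in \cite{CDMS17,CFM21}. Approximate $\theta$ from below by simple functions. Since $H$ is continuous, the rectifiable part of $T$ is then a finite sum $\sum\theta_jT_j$, plus a rest of small mass and small $H$-mass. Here the $T_j$ have multiplicity one and are mutually singular.

By \cite[4.2.22]{Fed69}, $T_j=P_j+R_j+\partial V_j$, where all terms are integer rectifiable, $P_j$ is polyhedral with mass almost bounded by $\mass(T_j)$, and $\mass(R_j)+\mass(V_j)$ is as small as we wish. For an integer rectifiable current $S$, subadditivity gives $\mass^H(\theta_jS)\le H(\theta_j)\mass(S)$. This settles the rectifiable part. If $T^\diff\ne0$, then $H'(0^+)$ is finite and $\mass^H\le H'(0^+)\mass$. We then apply to $T^\diff$ the analogous theorem with real coefficients \cite[4.1.23]{Fed69}.

If $k=0$, we finish by placing a rescaled profile from Lemma~\ref{profile} at each atom of $P$. From now on $k\ge1$. Note that $R$ is normal.

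\step{Step 2: deformation of the rest at scale $\eta$.}
We use White's deformation theorem \cite[1.1 and~2.2]{Whi99a}; see also the proof of \cite[Theorem~3.2]{Whi99b}. For almost every translate of the cubical grid of side $\eta$, it gives $R=P_\eta+Q_\eta+\partial V_\eta$, with supports within distance $C\eta$ of $\supp R$. The chain $P_\eta$ is a combination of $k$-faces of the grid. The multiplicity of a face is the measure that the slice of $R$ gives to the dual $N$-face. On average over the translates,
\begin{equation}\label{deform}
\mass(P_\eta)+\eta^{-1}\mass(V_\eta)\le C\mass(R),\qquad\mass(\partial P_\eta)+\eta^{-1}\mass(Q_\eta)\le C\mass(\partial R).
\end{equation}
We also have $\mass^H(P_\eta)\le C\delta$ on average. If $H'(0^+)$ is finite, this follows from \eqref{deform}. Otherwise $R$ is rectifiable, and it follows from the formula for the multiplicities, subadditivity and the area formula.

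With larger constants, these bounds hold simultaneously for half of the translates. We choose one for which every $k$-plane of the grid is at distance at least $\eta^2$ from the faces of $P$ parallel to it. This excludes only a fraction $O(\eta)$ of the translates.

Write $P'\coloneqq P+P_\eta=\sum_i\theta_iS_i$ by listing non-overlapping simplices of $P$ and then the faces of $P_\eta$. There are $\lesssim1$ terms, $0<\theta_i\le\eta^{-d}$, and the orientations $\tau_i$ belong to a finite set independent of $\eps$. Two parallel faces either lie in the same plane without overlapping, or lie in planes at distance at least $\eta^2$. Moreover $\partial T=\partial P'+\partial Q_\eta$, and $\mass(\partial P')$ is bounded as $\eps\to0$.

\step{Step 3: definition of the field.}
Let $U_i$ be the profile of mass $\theta_i$ from Lemma~\ref{profile}. Let $\chi$ be a smooth compactly supported probability density on $\R^k$. In coordinates $(x',x'')$ tangent and normal to $S_i$, we set
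\[
K_i(x)\coloneqq\eps^{-d}\chi(x'/\eps)\,U_i(x''/\eps),\qquad v^0\coloneqq\sum_iK_i*S_i .
\]
Then $\mass(v^0)\le\mass(T)+C\delta$, and $v^0-P'\to0$ in flat norm.

To correct the boundary, let $X\star Z\coloneqq\sum_j\mathbf e_j\wedge(X_j*Z)$ for a vector field $X$ and a $(k-1)$-cycle $Z$, where $(\mathbf e_j)$ is the canonical basis. Cartan's formula gives $\partial(X\star Z)=-(\dive X)*Z$.

The function $K_i-\theta_i\rho_\eps$ has integral zero. Taking primitives in one variable after another, we find a Lipschitz field $X^i$, supported in a ball of radius $\lesssim\eps$, such that
\[
\dive X^i=K_i-\theta_i\rho_\eps,\qquad|X^i|+\eps|\nabla X^i|\lesssim\eps^{1-d}.
\]
The field $Y(x)\coloneqq\int_\eps^\eta x\rho_r(x)\,\mathrm dr/r$ is supported in $B_\eta$. It satisfies $\dive Y=\rho_\eps-\rho_\eta$ and $\|Y\|_{L^1}\le\eta$, as well as $|\nabla^jY(x)|\le C(\eps+|x|)^{1-d-j}$ for $j=0,1$. We define
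\[
v_\eps\coloneqq v^0+v^1,\qquad v^1\coloneqq\sum_iX^i\star\partial S_i+Y\star\partial P'+\rho_\eta*Q_\eta .
\]
Then $\partial v_\eps=\rho_\eta*(\partial P'+\partial Q_\eta)=\rho_\eta*\partial T$, and $\mass(v^1)=O(\eta)$.

Let $\Gamma$ be the union of the relative boundaries of the $S_i$, and put $D(x)=\min\{1,\eps+\dist(x,\Gamma)\}$. Integrating the kernels over the faces, we get
\begin{equation}\label{pointwise}
\|v^0\|+\eps|\nabla v^0|\lesssim\eps^{-N},\qquad\|v^1\|\lesssim D^{-N},\qquad|\nabla v^1|\lesssim D^{-N-1}.
\end{equation}

\step{Step 4: the energy.}
By \eqref{pointwise}, both arguments of $f_\eps$ in $\ener_\eps(v_\eps)$ are $\lesssim1$. On this range, $f_\eps$ and its Lipschitz constant are $\lesssim1$. Let $\mathcal T_i$ be a neighborhood of $S_i$ of radius $\lesssim\eps$ that contains the support of $K_i*S_i$. We split $\R^d$ into three regions.

Call a point of $\mathcal T_i$ \emph{bad} if it lies in another $\mathcal T_j$ or within distance $\sqrt\eps$ of $\Gamma$. By the properties of the faces listed in Step~2, the projection of these points onto the plane of $S_i$ is covered by $\lesssim1$ slabs of width $\lesssim\sqrt\eps$. So the bad points have total volume $\lesssim\eps^{N+1/2}$, and they carry an energy $\lesssim\sqrt\eps$.

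At the other points of $\mathcal T_i$, the projection lies in $S_i$ and $\eps^Nv^0=U_i(x''/\eps)\tau_i$, with $x''$ measured from the plane of $S_i$. By \eqref{pointwise}, adding $v^1$ changes the arguments of $f_\eps$ by $\lesssim\sqrt\eps$. The total volume of the tubes is $\lesssim\eps^N$. So these points carry an energy of at most
\[
\sum_i\hdm^k(S_i)\int_{\R^N}f_\eps(U_i,|\nabla U_i|)+o(1)\le\mass^H(T)+C\delta+o(1).
\]

Outside the tubes $v_\eps=v^1$. There the first term of $f_\eps$ contributes at most $H(1)\eta^{-1/2}\mass(v^1)=O(\sqrt\eta)$. The other two terms are $\lesssim s\lesssim(\eps/D)^{N+1}$. As $\Gamma$ has codimension $N+1$, they contribute
\[
\lesssim\eps\int_{\supp v^1}D^{-N-1}\lesssim\eps|\log\eps|\lesssim\eps .
\]
Adding the three contributions gives $\ener_\eps(v_\eps)\le\mass^H(T)+C\delta+o(1)$.
\end{proof}

\subsection{Proof of the \texorpdfstring{$\Gamma$}{Gamma}-convergence theorem}

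\begin{proof}[Proof of Theorem~\ref{thmGamma}]
For (i), we may pass to a subsequence along which the energies converge to a finite lower limit and their densities converge weakly. Proposition~\ref{lower} then applies. Assertion (ii) follows from (i) and Proposition~\ref{upper}.
\end{proof}

\section{Counterexamples, examples and applications}\label{secExamples}

\subsection{An obstruction at large masses}
The next statement does not assume isotropy. It shows that the costs $\log(1+m)$ and $m/(1+m)$, which satisfy \ref{UC}, are not of the form $H_f$ on the whole of $\R_+$.

\begin{proposition}\label{growth}
Let $N\ge2$ and let $f$ be admissible, with $H_f\not\equiv0$. Then there is $c>0$ such that $H_f(m)\ge c\,m^{(N-1)/(N+p')}$ for all $m\ge1$, where $p'=p/(p-1)$.
\end{proposition}
\begin{proof}
Use \ref{A3} for small $|\xi|$ and \ref{A2} for the other values. This gives $f(t,\xi)\ge ct$ for $t$ below some $t_0>0$. As in \eqref{tail}, it follows that $f(t,\xi)\ge c(t+|\xi|^p)$ for $t\le t_0$.

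Let $u$ have mass $m\ge1$ and energy $E\le2H_f(m)\le Cm$, and let $V=|\{u>t_0\}|$. The Sobolev inequality for $\min\{u,t_0\}^{1+1/p'}$ gives $V^{1-1/N}\le CE$. The same inequality for $(u-t_0)_+$, together with \ref{A2}, gives $\int(u-t_0)_+\le CV^{1/N+1/p'}m^{1/p}$. Therefore
\[
m\le C\bigl(E+V+V^{1/N+1/p'}m^{1/p}\bigr).
\]
So either $E\ge cm$ or $V\ge c\,m^{N/(N+p')}$. The claim follows in both cases.
\end{proof}

\subsection{Branched transport and Plateau problems}

\begin{corollary}\label{minimizers}
Let $k\ge1$ and assume $\inf_{m>0}H(m)/m>0$. Let $T_0$ be a normal $k$-current with $\mass^H(T_0)<+\infty$, supported in a bounded convex open set $\Omega$. For small $\eps$, the functional $\ener_\eps$ has a minimizer among the fields $v\in W^{1,2}_0(\Omega)$ with $\partial v=\rho_\eta*\partial T_0$. The minima converge to $\min\{\mass^H(T):\partial T=\partial T_0\}$. The minimizers converge along subsequences to solutions of this problem.
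\end{corollary}
\begin{proof}
Existence follows from the direct method, since $f_\eps$ is continuous, convex and non-decreasing in $s$, and at least $\eps s^2$. The nearest point projection onto the convex hull of $\supp T_0$ does not increase the $H$-mass. So the limit problem may be restricted to currents supported in this convex hull. Proposition~\ref{upper} then bounds the upper limit of the minima by its infimum. Since $\Lambda_\eta\ge\inf_mH(m)/m$, the minimizers have bounded mass. We conclude with Theorem~\ref{thmGamma}(i).
\end{proof}

For transport between probability measures, only multiplicities at most $1$ matter \cite[Section~1]{CFM21}. If $H'(1^-)>0$, the growth assumption is thus met by continuing $H$ affinely beyond $1$.

The Lagrangian \eqref{universal} is explicit for the usual costs. For $H(m)=m^a$ with $0<a<1$, we have
\[
\Lambda_\eta(g)=a\Bigl(\frac{1-a}{g}\Bigr)^{(1-a)/a}\qquad\text{for }g\ge(1-a)\eta^{a/2},
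\]
and $\Lambda_\eta$ is affine for smaller $g$. For the urban planning cost $H(m)=\min\{am,bm+c\}$ with $a>b>0$ and $c>0$, and for small $\eta$, we have
\[
\Lambda_\eta(g)=\max\{b,\ a-(a-b)g/c\}.
\]
This cost is not of the form $H_f$ for any admissible $f$ when $N\ge2$.

In Section~\ref{secGamma}, continuity of $H$ at $0$ was used only in Step~1 of Proposition~\ref{upper}. If $\partial T$ is polyhedral, the main theorem of \cite{CFM21} provides that step, with $R=0$, even when $H(0^+)>0$. So Corollary~\ref{minimizers} also covers the size--mass costs $H(m)=\mathbf 1_{m>0}+am$, $a>0$, for polyhedral boundaries.

\subsection{Lower semicontinuity of the \texorpdfstring{$H$}{H}-mass with a diffuse part}

\begin{corollary}\label{lsc}
Let $H$ be a cost with $H'(0^+)<+\infty$. Let $T_n$ be flat $k$-chains of bounded mass, supported in a fixed ball and converging to $T$ in flat norm. Then $\mass^H(T)\le\liminf_n\mass^H(T_n)$.
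\end{corollary}
\begin{proof}
Assume first that the boundary masses are bounded. By Proposition~\ref{upper}, there are $\eps_n\to0$ and fields $v_n\to T$ with $\ener_{\eps_n}(v_n)\le\mass^H(T_n)+1/n$. Theorem~\ref{thmGamma}(i) gives the claim.

In general, write $T_n-T=R_n+\partial V_n$ inside the ball, with $\mass(R_n)+\mass(V_n)\to0$. Choose a normal current $T'$ with $\mass(T-T')\le\delta$ \cite[4.1.17]{Fed69}. The currents $T'+\partial V_n$ have a fixed boundary and converge to $T'$. They differ from $T_n$ by at most $\delta+o(1)$ in mass. Since $\mass^H$ is $H'(0^+)$-Lipschitz for the mass norm, the first case gives the result as $\delta\to0$.
\end{proof}

Together with the polyhedral approximation theorems of \cite{CFM21}, this identifies \eqref{Hmass} as the relaxation of the $H$-mass of polyhedral chains, along sequences of bounded mass and support, for every $k$.

\begin{thebibliography}{CDMS17}
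\bibitem[AF84]{AF84} E.~Acerbi and N.~Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.
\bibitem[BCM09]{BCM09} M.~Bernot, V.~Caselles and J.-M. Morel, \emph{Optimal transportation networks: models and theory}, Lecture Notes in Math. 1955, Springer, 2009.
\bibitem[BW18]{BW18} A.~Brancolini and B.~Wirth, \emph{General transport problems with branched minimizers as functionals of 1-currents with prescribed boundary}, Calc. Var. Partial Differential Equations \textbf{57} (2018). arXiv:1705.00162.
\bibitem[CFM19]{CFM19} A.~Chambolle, L.~Ferrari and B.~Merlet, \emph{Variational approximation of size-mass energies for $k$-dimensional currents}, ESAIM Control Optim. Calc. Var. \textbf{25} (2019). arXiv:1710.08808.
\bibitem[CFM21]{CFM21} A.~Chambolle, L.~Ferrari and B.~Merlet, \emph{Strong approximation in $h$-mass of rectifiable currents under homological constraint}, Adv. Calc. Var. \textbf{14} (2021). Section numbers refer to arXiv:1806.05046.
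\bibitem[CDMS17]{CDMS17} M.~Colombo, A.~De~Rosa, A.~Marchese and S.~Stuvard, \emph{On the lower semicontinuous envelope of functionals defined on polyhedral chains}, Nonlinear Anal. \textbf{163} (2017). arXiv:1703.01938.
\bibitem[Fed69]{Fed69} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem[FDW20]{FDW20} L.~Ferrari, C.~Dirks and B.~Wirth, \emph{Phase field approximations of branched transportation problems}, Calc. Var. Partial Differential Equations \textbf{59} (2020). arXiv:1805.11399.
\bibitem[Mon15]{Mon15} A.~Monteil, \emph{Elliptic approximations of singular energies under divergence constraint}, PhD thesis, Universit\'e Paris-Saclay, 2015.
\bibitem[Mon17]{Mon17} A.~Monteil, \emph{Uniform estimates for a Modica--Mortola type approximation of branched transportation}, ESAIM Control Optim. Calc. Var. \textbf{23} (2017), 309--335.
\bibitem[MP24]{MP24} A.~Monteil and P.~Pegon, \emph{Mass concentration in rescaled first order integral functionals}, J. \'Ec. polytech. Math. \textbf{11} (2024). arXiv:2203.01250.
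\bibitem[Mos71]{Mos71} J.~Moser, \emph{A sharp form of an inequality by N.~Trudinger}, Indiana Univ. Math. J. \textbf{20} (1971), 1077--1092.
\bibitem[OS11]{OS11} \'E.~Oudet and F.~Santambrogio, \emph{A Modica--Mortola approximation for branched transport and applications}, Arch. Ration. Mech. Anal. \textbf{201} (2011), 115--142.
\bibitem[Whi99a]{Whi99a} B.~White, \emph{The deformation theorem for flat chains}, Acta Math. \textbf{183} (1999), 255--271.
\bibitem[Whi99b]{Whi99b} B.~White, \emph{Rectifiability of flat chains}, Ann. of Math. \textbf{150} (1999), 165--184.
\bibitem[Wir19]{Wir19} B.~Wirth, \emph{Phase field models for two-dimensional branched transportation problems}, Calc. Var. Partial Differential Equations \textbf{58} (2019). arXiv:1805.05141.
\end{thebibliography}

\end{document}
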